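\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newcommand{\point}{\vspace{3mm}\par\refstepcounter{subsection}\noindent{\bf \thesubsection.} }
\newcommand{\bpoint}[1]{\point{\bf #1.} }
\newcommand{\bpf}{\medskip\noindent{\em Proof. }}
\newcommand{\epf}{\qed\medskip}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\Osh}{\mathcal{O}}
\newcommand{\Fsh}{\mathcal{F}}
\newcommand{\Esh}{\mathcal{E}}
\newcommand{\Csh}{\mathcal{C}}
\newcommand{\Neg}{\operatorname{Neg}}
\newcommand{\Cone}{\operatorname{Cone}}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{({\em\alph{enumi}})}

\begin{document}
\title{Murphy's law for higher direct images under toric maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

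\point Let $\phi\colon X\to Y$ be a toric fibration, meaning a proper toric morphism with $\phi_*\Osh_X=\Osh_Y$, and let $L$ be a line bundle on $X$. The sheaves $R^i\phi_*L$ are determined by two fans and a list of integers, and in familiar cases they are very simple. For instance, $\phi_*L$ is a direct sum of monomial fractional ideals, and the higher direct images vanish if $L$ is relatively nef.

For $X$ and $Y$ smooth and proper, Roth and Zotine \cite[Theorem 5.6 and Appendix A]{RZ} give an algorithm computing all the $R^i\phi_*L$. Up to a twist, each eigensheaf is the cohomology of a complex of sums of monomial ideal sheaves, in which the maps are signed inclusions. This suggests that higher direct images of line bundles might form a small, combinatorial class of sheaves. Torus-equivariant sheaves in general do not. They have moduli \cite{Kl}, and by a theorem of Payne \cite{Pa} the moduli of rank three toric vector bundles already satisfy Murphy's law in the sense of Vakil \cite{V}.

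\bpoint{The inverse problem} Eisenbud and Schreyer \cite{ES}, having found an algorithm for direct images along $\PP^n_A\to\operatorname{Spec}A$, asked which complexes it can produce. They proved that every complex of finitely generated free $A$-modules in degrees $0,\ldots,n$ is the direct image of a vector bundle. There the matrices of the complex can be built into the bundle.

In this paper we answer the corresponding question for toric maps and {\em line} bundles. Here neither the map nor the bundle has any coefficients in which to store a matrix. There are two evident restrictions on $R^i\phi_*L$: it is equivariant for the torus $T$ of $Y$, and it is defined over the prime field $k_0$ of the ground field $k$. It turns out that there are no others.

\bpoint{Objectives} We prove three results. In all of them $Y$ may be singular and need not be proper or quasi-projective.

\medskip\noindent
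(1) {\em Every $T$-equivariant coherent sheaf on $Y$ which is defined over $k_0$ is isomorphic to $R^3\phi_*L$ for a toric fibration $\phi\colon X\to Y$ of relative dimension five} (Theorem \ref{thm:sheaves}).

\medskip
The variety $X$ is smooth and $\phi$ is projective. The numbers three and five depend neither on $Y$ nor on the sheaf. The same sheaf, placed on $Y\times\{0\}$, is also a higher direct image under a {\em birational} toric map to $Y\times\Aff^5$ (Corollary \ref{cor:birational}).

\medskip\noindent
(2) {\em In characteristic zero, every bounded complex of $T$-equivariant coherent sheaves on $Y$ which is defined over $\QQ$ is, up to a shift, isomorphic to $R\phi_*L$ for some toric fibration $\phi$} (Theorem \ref{thm:complexes}).

\medskip
The given complex is all of $R\phi_*L$, and not merely a summand. So we obtain a complete description, up to shift, of the derived direct images of line bundles. The statement fails in every positive characteristic (Proposition \ref{prop:charp}).

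\medskip\noindent
(3) {\em Fix $i$ and $n$. Every toric vector bundle defined over $k_0$ occurs as $R^i\phi_*L$ in relative dimension $n$ if and only if $2\leq i\leq n-2$} (Theorem \ref{thm:sharp}).

\medskip
In particular, relative dimension four suffices for all toric vector bundles, and relative dimension three does not.

\point The method is to store linear algebra in topology. By Demazure's formula \cite{D}, each weight space of $R^i\phi_*L$ over a torus-stable affine is a cohomology group of the set on which a piecewise linear function is negative. Theorem \ref{thm:construction} gives a way of prescribing these sets up to homotopy, for all affines and all weights at once, and compatibly with the inclusions between them. A matrix entry then becomes the number of times a loop runs over a handle.

\bpoint{Example}\label{ex:cross} Let $k=\QQ$ and $Y=\PP^1\times\PP^1$. Four distinct lines in $\QQ^2$, one for each ray of the fan, define a rank two toric vector bundle $\Esh$ (see \S\ref{sec:klyachko}). Their cross-ratio is an invariant of $\Esh$. Suppose that the lines are the kernels of the forms
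$$(1,0),\quad (0,1),\quad (1,1),\quad (p,q).$$
Take a solid handlebody $H\subset\RR^3$ of genus two, and four loops in $H$ with these homology classes which meet only at a base point. Our construction turns this picture into a smooth projective toric sixfold $X\to Y$ and a line bundle $L$. The generic fibre of $R^2\phi_*L$ is given by $H^1(H,\QQ)$. Along the $j$-th boundary divisor of $Y$ the $j$-th loop is coned off, which cuts out the $j$-th line. Thus $R^2\phi_*L\cong\Esh$, and every rational cross-ratio occurs.

\bpoint{Remarks} (1) Koll\'ar \cite{Ko} proved that, for a surjective map from a smooth complex projective variety, the sheaves $R^i\phi_*\omega_X$ are torsion-free and $R\phi_*\omega_X$ splits. Theorem \ref{thm:complexes} shows that no structure of this kind survives for arbitrary line bundles, even in the toric case. For instance, applied to the cone on the nonzero map $\Osh\to\omega[d]$ on $\PP^d$, $d\geq2$, it gives a Leray spectral sequence with a nonzero differential on page $d$.

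(2) Roth and Zotine consider the finite set $C(L,i)$ of characters by which the kernel torus acts on $R^i\phi_*L$, and find that it need not be convex \cite[Example B.4]{RZ}. By Corollary \ref{cor:characters} it can be any finite set, with any prescribed eigensheaves over $k_0$.

(3) One case is left open. We do not know whether every non-reflexive sheaf over $k_0$ occurs as an $R^2$, and so we do not know whether five can be replaced by four in Theorem \ref{thm:sheaves}. We also make no claim that the fibrations constructed are flat.

\bpoint{Earlier work} Besides Demazure's formula, we borrow two ideas. Labelling the cells of a complex by monomials comes from the theory of cellular resolutions \cite{BS}. Realizing a multigraded module by attaching cells according to a presentation is due to Carlsson and Zomorodian \cite{CZ}, in the setting of multiparameter persistence; see also \cite{HOST}. The arguments of \S\ref{sec:realize} adapt their idea to relative cohomology, to complexes, and to polyhedra in $\RR^3$ and $\RR^4$. The passage from labelled polyhedra to toric fibrations is, as far as we know, new.

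\bpoint{Outline of the paper}

{\bf \S\ref{sec:diagrams}:} We fix notation and put Demazure's formula in a form which determines the complex $R\phi_*L$.

{\bf \S\ref{sec:construction}:} We construct a toric fibration and a line bundle from a labelled polyhedron.

{\bf \S\ref{sec:realize}:} We choose polyhedra realizing reflexive sheaves, coherent sheaves, and complexes.

{\bf \S\ref{sec:limits}:} We prove the restrictions in small relative dimension and in positive characteristic.

\section{Direct images and negative sets}\label{sec:diagrams}

\bpoint{Notation} Toric varieties are normal and are given by finite fans; our general reference is \cite{CLS}. Let $\Sigma$ be the fan of $Y$, in $N_\RR$, and let $M$ be the character lattice of $T$. We write $U_\sigma$ for the affine open set of a cone $\sigma$, $v_\rho$ for the primitive generator of a ray $\rho$, and $s$ for the number of rays of $\Sigma$.

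A torus-stable Weil divisor on $Y$ is a vector $a=(a_\rho)\in\ZZ^s$. We order these vectors, and take their minima and maxima, componentwise. For $\sigma\in\Sigma$ and $m\in M$ we call $a$ {\em polar at $(\sigma,m)$} if
$$a_\rho+\langle m,v_\rho\rangle<0\quad\text{for some ray }\rho\subseteq\sigma,$$
that is, if $\chi^m$ is not a section of $\Osh(a)$ over $U_\sigma$. Note that $\min(a,b)$ is polar if and only if $a$ or $b$ is. In particular, if $a\leq b$ and $b$ is polar then so is $a$.

For a toric fibration $\phi\colon X\to Y$ of relative dimension $n$ the map of lattices is surjective. We fix a splitting $N_X=N\oplus\ZZ^n$, so that the fan of $X$ has support $|\Sigma|\times\RR^n$. Line bundles are always taken with a linearization. Then $R\phi_*L$ is a direct sum of $T$-equivariant complexes $(R\phi_*L)_\mu$, indexed by the characters $\mu\in\ZZ^n$ of the kernel torus. By flat base change these complexes are defined over $k_0$. All isomorphisms of sheaves and complexes below are $T$-equivariant.

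\bpoint{Diagrams} Consider the category of pairs $(\sigma,m)\in\Sigma\times M$, with one arrow $(\sigma,m)\to(\sigma',m')$ whenever $\sigma'\subseteq\sigma$ and $m'-m$ is nonnegative on $\sigma'$. A {\em diagram} is a functor from this category to bounded below complexes of $k$-vector spaces. Two diagrams are {\em equivalent} if they are joined by a chain of natural quasi-isomorphisms.

A bounded complex $\Fsh$ of equivariant quasi-coherent sheaves has a diagram
$$\Fsh(\sigma,m):=\Gamma(U_\sigma,\Fsh)_m,$$
in which the arrows act by restriction followed by multiplication by $\chi^{m'-m}$.

\bpoint{Lemma}\label{lem:diagrams} {\em Two such complexes with equivalent diagrams are isomorphic in the derived category of equivariant quasi-coherent sheaves.}

\bpf Let $G$ be a diagram. For each $\sigma$, the sum $\bigoplus_mG(\sigma,m)$ is a complex of graded $k[\sigma^\vee\cap M]$-modules. Let $G_\sigma$ be the associated complex of sheaves on $U_\sigma$, pushed forward to $Y$. There are compatible maps $G_\sigma\to G_{\sigma'}$ for $\sigma'\subseteq\sigma$. We may therefore form the total \v Cech complex $\check C(G)$, with terms $G_{\sigma_0\cap\cdots\cap\sigma_j}$ indexed by sets of maximal cones. Since the inclusions $U_\sigma\to Y$ are affine, the functor $\check C$ preserves quasi-isomorphisms. When $G$ is the diagram of $\Fsh$, $\check C(G)$ is the \v Cech resolution of $\Fsh$. \epf

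\bpoint{Negative sets}\label{sec:neg} Let $\Omega$ be either $\RR^n$ or the orthant $\RR^n_{\geq0}$. Let $X$ be a toric variety whose fan has support $|\Sigma|\times\Omega$, each cone lying in some $\sigma\times\Omega$, and let $\phi\colon X\to Y$ be the induced map. Given a function $h$ on $|\Sigma|\times\Omega$ which is linear on each cone of the fan of $X$, we set
$$L_h:=\Osh_X\Bigl(\sum_v\lfloor h(v)\rfloor D_v\Bigr).$$
Here $v$ runs over the primitive generators of the rays of $X$, and $D_v$ is the corresponding divisor. Every linearized line bundle has this form. If $X$ is smooth then $L_h$ is a line bundle whether or not $h$ is integral, a freedom which we will need. Put
$$\Neg(\sigma,m,\mu):=\{(x,y)\in\sigma\times\Omega \mid h(x,y)+\langle m,x\rangle+\langle\mu,y\rangle<0\}.$$
An arrow $(\sigma,m)\to(\sigma',m')$ gives an inclusion $\Neg(\sigma',m',\mu)\subseteq\Neg(\sigma,m,\mu)$.

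We write $\widetilde C^\bullet$ for augmented singular cochains with coefficients in $k$, so that $\widetilde H^{-1}(\varnothing)=k$.

\bpoint{Lemma (Demazure's formula)}\label{lem:demazure} {\em The complex $(R\phi_*L_h)_\mu$ has a representative whose diagram is equivalent to
$$(\sigma,m)\longmapsto\widetilde C^\bullet\bigl(\Neg(\sigma,m,\mu)\bigr)[-1].$$
In particular $(R^i\phi_*L_h)_\mu(\sigma,m)=\widetilde H^{i-1}(\Neg(\sigma,m,\mu))$, naturally in $(\sigma,m)$.}

\bpf Represent $R\phi_*L_h$ by the direct image of the \v Cech resolution for the cover of $X$ given by the maximal cones. Abbreviate $\Neg(\sigma,m,\mu)$ to $\Neg$. The value of the diagram at $(\sigma,m)$ is a \v Cech complex with terms $\Gamma(U_\tau,L_h)_{(m,\mu)}$, where $\tau$ is an intersection of maximal cones with $\sigma\times\Omega$. Each such $\tau$ is a cone of the fan of $X$.

For an integer $c$, we have $\lfloor h(v)\rfloor+c\geq0$ if and only if $h(v)+c\geq0$. So the term indexed by $\tau$ is $k$ if $\tau\cap\Neg$ is empty, and is zero otherwise. As $\tau$ and $\tau\cap\Neg$ are convex, sending $\chi^{(m,\mu)}$ to the constant cochain $1$ defines a quasi-isomorphism
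$$\Gamma(U_\tau,L_h)_{(m,\mu)}\longrightarrow C^\bullet(\tau,\tau\cap\Neg).$$
The cones $\tau$ form a finite cover of $\sigma\times\Omega$, and of $\Neg$, by closed subpolyhedra. By Mayer--Vietoris, $C^\bullet(\sigma\times\Omega,\Neg)$ maps quasi-isomorphically to the total \v Cech complex of the right hand sides. Finally, $C^\bullet(\sigma\times\Omega,\Neg)$ is equivalent to $\widetilde C^\bullet(\Neg)[-1]$ because $\sigma\times\Omega$ is contractible. Each of these comparisons is natural in $(\sigma,m)$. \epf

\section{The toric fibration associated to a labelled polyhedron}\label{sec:construction}

\bpoint{Labelled polyhedra} A {\em labelled polyhedron} is a nonempty compact polyhedron $A$, together with a finite cover by nonempty compact subpolyhedra $A_e$, and a divisor $a_e\in\ZZ^s$ for each $e$. We set
$$A(\sigma,m):=\bigcup_{a_e\text{ polar at }(\sigma,m)}A_e,\qquad\qquad \widehat A(\sigma,m):=A\cup\Cone\bigl(A(\sigma,m)\bigr).$$
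The cone on the empty set is taken to be empty. All of the spaces $\widehat A(\sigma,m)$ lie in one abstract cone on $A$, and an arrow $(\sigma,m)\to(\sigma',m')$ gives an inclusion $\widehat A(\sigma',m')\subseteq\widehat A(\sigma,m)$.

\bpoint{Theorem}\label{thm:construction} {\em Let $A\subset\RR^{n-1}$ be a labelled polyhedron, with $n\geq2$.
\begin{enumerate}
\item There are a smooth toric variety $X$, a projective toric fibration $\phi\colon X\to Y$ of relative dimension $n$, and a line bundle $L$ on $X$, such that $(R\phi_*L)_\mu=0$ for $\mu\neq0$, and such that the diagram of $R\phi_*L$ is equivalent to
$$(\sigma,m)\longmapsto\widetilde C^\bullet\bigl(\widehat A(\sigma,m)\bigr)[-1].$$
\item There are a smooth toric variety $X'$, a projective birational toric map $\pi\colon X'\to Y\times\Aff^n$, and a line bundle $L'$ on $X'$, such that $R^i\pi_*L'\cong\iota_*R^i\phi_*L$ for all $i\geq1$. Here $\iota$ is the inclusion of $Y\times\{0\}$.
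\end{enumerate}}

The proof occupies the rest of this section. We treat the two parts together, taking $\Omega=\RR^n$ for ({\em a}) and $\Omega=\RR^n_{\geq0}$ for ({\em b}).

\bpoint{Three topological facts}\label{sec:facts} We identify a finite poset with its order complex. The first two facts are \cite[1.3 and Proposition 1.6]{Q}.

\begin{itemize}
\item[(T1)] Order-preserving maps $f$ and $g$ with $f\leq g$ are homotopic.
\item[(T2)] An order-preserving map $f\colon P\to Q$ is a homotopy equivalence if $f^{-1}(Q_{\geq q})$ is contractible for every $q\in Q$.
\item[(T3)] Let $f$ be linear on the cones of a simplicial fan, and choose a generator of each ray. Then $\{f<0\}$ deformation retracts onto the simplicial complex spanned, within the cones of the fan, by the generators at which $f$ is negative.
\end{itemize}

For (T3), write a point as a nonnegative combination of the generators of a cone. Shrink to zero the coefficients of those generators at which $f\geq0$, and then rescale.

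\bpoint{A fan in the fibre direction} Place $A$ in the interior of the simplex $\{y\geq0,\ \sum y_j=1\}\subset\RR^n$. Triangulate $\{y\in\Omega\mid\sum|y_j|=1\}$, compatibly with the coordinate hyperplanes, so that each $A_e$ is a subcomplex. Moving each vertex slightly, without changing which of its coordinates vanish, we may assume that the vertices are rational. The cones over the simplices form a rational simplicial fan $\Theta$ with support $\Omega$.

Let $\Theta_A$ be the set of nonzero cones over simplices of $A$. We label every $\theta\in\Theta$ by
$$a_\theta:=\begin{cases}
\min_e a_e&\text{if }\theta=0,\\
\min\{a_e\mid\text{the simplex of $\theta$ lies in }A_e\}&\text{if }\theta\in\Theta_A,\\
a_\infty:=\max_e a_e&\text{otherwise.}
\end{cases}$$
Then $\theta\subseteq\theta'$ implies $a_\theta\leq a_{\theta'}$. For $\theta\in\Theta_A$, the label $a_\theta$ is polar at $(\sigma,m)$ exactly when the simplex of $\theta$ lies in $A(\sigma,m)$. The label $a_0$ is polar exactly when $A(\sigma,m)\neq\varnothing$.

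\bpoint{A fan in the base direction}\label{sec:base} For $a\in\ZZ^s$ and $x\in\sigma\in\Sigma$ define
$$g_a(x):=\min\Bigl\{\sum_{\rho\subseteq\sigma}\lambda_\rho a_\rho\ \Bigm|\ \lambda_\rho\geq0,\ \sum_{\rho\subseteq\sigma}\lambda_\rho v_\rho=x\Bigr\}.$$
Only rays of the smallest cone containing $x$ can contribute, so $g_a$ is well defined on $|\Sigma|$. It is rational, positively homogeneous, and piecewise linear. It is convex on each $\sigma$, it increases with $a$, and $g_a(v_\rho)=a_\rho$. Hence $\{x\in\sigma\mid g_a(x)+\langle m,x\rangle<0\}$ is convex, and is nonempty exactly when $a$ is polar at $(\sigma,m)$.

Write $g_\theta$ for $g_{a_\theta}$. Choose a rational subdivision $\Sigma'$ of $\Sigma$ on whose cones all of the $g_\theta$ are linear.

\bpoint{Construction of the variety and the line bundle} Choose lattice points $x_\tau$ and $y_\theta$ in the relative interiors of the cones $\tau\in\Sigma'$ and $\theta\in\Theta$; in particular $x_0=0$ and $y_0=0$. For an integer $r\geq1$, let $\Xi_r$ be the barycentric subdivision of the product fan $\Sigma'\times\Theta$ with barycentres
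$$z_{\tau,\theta}:=(x_\tau,\,r y_\theta).$$
Its cones correspond to the chains in the poset $P:=(\Sigma'\times\Theta)\setminus\{(0,0)\}$. Let $h_r$ be the function which is linear on the cones of $\Xi_r$ and has the values
$$h_r(z_{\tau,\theta}):=\begin{cases}
g_\theta(x_\tau)&\text{if }\tau\neq0,\\
-1&\text{if $\tau=0$ and }\theta\in\Theta_A,\\
+1&\text{if $\tau=0$ and }\theta\notin\Theta_A.
\end{cases}$$
We have $h_r(x,y)=h_1(x,y/r)$, and $h_1$ is continuous with finitely many linear pieces. We may therefore fix $r$ so large that $h:=h_r$ satisfies
\begin{equation}\label{eqn:lipschitz}
|h(x,y)-h(x,y')|\leq\tfrac12\sum_j|y_j-y'_j|.\tag{$*$}
\end{equation}

Choose finitely many integral linear forms $\ell$ so that every cone of $\Xi_r$ is cut out by conditions $\ell\geq0$. Subdivide the sets $\sigma\times\Omega$ by all of the hyperplanes $\ell=0$. The resulting fan refines $\Xi_r$, and $\sum|\ell|$ is strictly convex with respect to it on each $\sigma\times\Omega$. So its toric variety is projective over $Y$ in case ({\em a}), and projective and birational over $Y\times\Aff^n$ in case ({\em b}). Take a projective toric resolution. This is the variety $X$, respectively $X'$, and the line bundle is $L_h$.

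In case ({\em a}), the characters nonnegative on $\sigma\times\RR^n$ are the $(m,0)$ with $m\in\sigma^\vee$. Hence $\phi_*\Osh_X=\Osh_Y$. It remains to identify the negative sets.

\bpoint{Lemma}\label{lem:zero} {\em The spaces $\Neg(\sigma,m,0)$ and $\widehat A(\sigma,m)$ are joined by a chain of homotopy equivalences, natural in $(\sigma,m)$.}

\bpf Fix $(\sigma,m)$, and for $\theta\in\Theta$ consider the poset
$$W_\theta:=\{\tau\in\Sigma'\mid 0\neq\tau\subseteq\sigma,\ g_\theta(x_\tau)+\langle m,x_\tau\rangle<0\}.$$
By (T3), applied to the barycentric subdivision of $\Sigma'$, this is a deformation retract of the set $\{x\in\sigma\mid g_\theta(x)+\langle m,x\rangle<0\}$. By \S\ref{sec:base}, $W_\theta$ is contractible if $a_\theta$ is polar and is empty otherwise. Also, $\theta\subseteq\theta'$ implies $W_{\theta'}\subseteq W_\theta$.

By (T3) again, $\Neg(\sigma,m,0)$ deformation retracts onto the subposet
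$$P(\sigma,m):=\{(0,\theta)\mid\theta\in\Theta_A\}\cup\{(\tau,\theta)\mid\tau\in W_\theta\}\subseteq P.$$
We compare this with
$$Q(\sigma,m):=\{(0,\theta)\mid\theta\in\Theta_A\}\cup\{(1,\theta)\mid a_\theta\text{ is polar}\}\subseteq\{0<1\}\times\Theta.$$
Let $f\colon P(\sigma,m)\to Q(\sigma,m)$ be the order-preserving map replacing each nonzero $\tau$ by $1$. We check the hypothesis of (T2).

If $q=(0,\theta)$, then $f^{-1}(Q_{\geq q})$ has the least element $(0,\theta)$, and so is contractible. If $q=(1,\theta)$, then
$$f^{-1}(Q_{\geq q})=\{(\tau,\theta')\mid\theta'\supseteq\theta,\ \tau\in W_{\theta'}\}.$$
Since $W_{\theta'}\subseteq W_\theta$, the map $(\tau,\theta')\mapsto(\tau,\theta)$ retracts this poset onto $W_\theta\times\{\theta\}$. This map is a homotopy equivalence by (T1), and $W_\theta$ is contractible because $a_\theta$ is polar. Thus $f$ is a homotopy equivalence.

Finally, let $Q_A(\sigma,m)\subseteq Q(\sigma,m)$ consist of the elements with $\theta\in\Theta_A\cup\{0\}$. This is the face poset of $\widehat A(\sigma,m)$, with $(1,0)$ as the apex of the cone. If $a_\infty$ is not polar, the two posets are equal. If $a_\infty$ is polar then all labels are polar, and both posets are contractible by (T1) and the inequalities $(\epsilon,\theta)\leq(1,\theta)\geq(1,0)$.

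We have obtained homotopy equivalences
$$\Neg(\sigma,m,0)\hookleftarrow P(\sigma,m)\stackrel{f}{\longrightarrow}Q(\sigma,m)\hookleftarrow Q_A(\sigma,m)=\widehat A(\sigma,m).$$
Each is the restriction of a map which does not depend on $(\sigma,m)$, and so is natural. \epf

\bpoint{Lemma}\label{lem:nonzero} {\em Let $\mu\neq0$. In case (a) the set $\Neg(\sigma,m,\mu)$ is nonempty and acyclic. In case (b) it is empty or acyclic.}

\bpf Put $F(x,y):=h(x,y)+\langle m,x\rangle+\langle\mu,y\rangle$. Suppose first that there is a signed coordinate vector $u\in\Omega$ with $\langle\mu,u\rangle\leq-1$. This is always so in case ({\em a}). By \eqref{eqn:lipschitz},
$$F(x,y+tu)\leq F(x,y)-t/2\qquad\text{for }t\geq0.$$
So $\{F<0\}$ is nonempty, and any compact subset of it can be translated within $\{F<0\}$ until its convex hull also lies in $\{F<0\}$. Hence $\{F<0\}$ is acyclic.

Otherwise $\Omega$ is the orthant and $\mu\geq0$. By \eqref{eqn:lipschitz}, decreasing a coordinate $y_j$ with $\mu_j>0$ decreases $F$. So $\{F<0\}$ deformation retracts onto its intersection with $\sigma\times\Omega'$, where $\Omega'$ is the proper face of $\Omega$ on which $\mu$ vanishes. No cone of $\Theta_A$ lies in $\Omega'$. The argument with $f$ in Lemma \ref{lem:zero}, restricted to the cones $\theta\subseteq\Omega'$, shows that this intersection is homotopy equivalent to the poset $\{\theta\subseteq\Omega'\mid a_\theta\text{ is polar}\}$. That poset is either empty or has the least element $0$. \epf

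\bpoint{End of the proof of Theorem \ref{thm:construction}} Part ({\em a}) follows from Lemmas \ref{lem:demazure}, \ref{lem:zero} and \ref{lem:nonzero}.

For ({\em b}), let $i\geq1$. The same lemmas show that $\Gamma(U_\sigma\times\Aff^n,R^i\pi_*L')$ is concentrated in the weights $(m,0)$, where it is naturally isomorphic to $\widetilde H^{i-1}(\widehat A(\sigma,m))$. The coordinates of $\Aff^n$ therefore act by zero. So $R^i\pi_*L'$ is the direct image under $\iota$ of a sheaf with the same diagram as $R^i\phi_*L$, and Lemma \ref{lem:diagrams} finishes the proof. \epf

\section{Realizing sheaves and complexes}\label{sec:realize}

Since $R\phi_*L$ commutes with extension of the ground field, in the proofs of this section we take $k=k_0$. In each theorem $X$ is smooth and $\phi$ is projective.

\bpoint{Reflexive sheaves}\label{sec:klyachko} We use Klyachko's description \cite{Kl}, \cite{Pe}, written with increasing filtrations. An equivariant reflexive sheaf $\Esh$ corresponds to a finite-dimensional vector space $E=\Esh(0,0)$, together with an increasing filtration $E^\rho(t)$, $t\in\ZZ$, for each ray $\rho$. These satisfy $E^\rho(t)=0$ for $t\ll0$ and $E^\rho(t)=E$ for $t\gg0$. The diagram of $\Esh$ is
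$$\Esh(\sigma,m)=\bigcap_{\rho\subseteq\sigma}E^\rho(\langle m,v_\rho\rangle)\subseteq E,$$
with the arrows acting by inclusions.

\bpoint{Theorem}\label{thm:reflexive} {\em Every equivariant reflexive sheaf $\Esh$ on $Y$ defined over $k_0$ is isomorphic to $R^2\phi_*L$ for a toric fibration $\phi\colon X\to Y$ of relative dimension four and a line bundle $L$.}

\bpf Let $H\subset\RR^3$ be a polyhedral solid handlebody of genus $\dim E$, and identify $H^1(H,k)$ with $E$. Choose $c>0$ so that for every $\rho$ we have $E^\rho(t)=0$ when $t<-c$, and $E^\rho(t)=E$ when $t\geq c$.

For each $\rho$ and each $t$ with $-c\leq t<c$, choose finitely many classes in $H_1(H,\ZZ)$ which span the annihilator of $E^\rho(t)$. This is possible because $k$ is a prime field. Represent all of these classes by polygonal loops $\gamma_e$ in the interior of $H$, passing through a common point $p$. By general position in dimension three, we may assume that the loops are embedded and meet only at $p$.

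Take $A:=H$, covered by $H$ itself and the loops $\gamma_e$. Give $H$ the label $(c,\ldots,c)$. Give a loop chosen for $(\rho,t)$ the label with entry $-t-1$ at $\rho$ and $c$ at all other rays.

Fix $(\sigma,m)$. If the label of $H$ is polar, then $\widehat A(\sigma,m)$ is a cone and so has no first cohomology. In this case $\langle m,v_\rho\rangle<-c$ for some $\rho\subseteq\sigma$, so that $\Esh(\sigma,m)=0$ as well.

Otherwise $A(\sigma,m)$ is the wedge of the loops chosen for those $(\rho,t)$ with $\rho\subseteq\sigma$ and $t\geq\langle m,v_\rho\rangle$. This set is connected or empty. So $H^1(\widehat A(\sigma,m))$ injects into $H^1(H)=E$, and its image consists of the classes vanishing on those loops. That subspace is $\bigcap_{\rho\subseteq\sigma}E^\rho(\langle m,v_\rho\rangle)$.

Thus restriction to $H$ identifies $H^1(\widehat A(\sigma,m))$ with $\Esh(\sigma,m)$, naturally in $(\sigma,m)$. Now apply Theorem \ref{thm:construction} with $n=4$, and Lemma \ref{lem:diagrams}. \epf

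\bpoint{Monomial complexes} A {\em monomial complex} $\Csh$ is given by a finite set of symbols $e$, each with a degree $|e|$ and a label $a_e\in\ZZ^s$. Its terms are $\Csh^q=\bigoplus_{|e|=q}\Osh(a_e)$. The component of its differential from $\Osh(a_e)$ to $\Osh(a_{e'})$ is a scalar $c_{e'e}$ times the inclusion, where $c_{e'e}=0$ unless $a_e\leq a_{e'}$.

The next lemma is a standard consequence of the Cox construction \cite{C}, \cite{Mu}. We include the proof since $Y$ is arbitrary.

\bpoint{Lemma}\label{lem:resolution} {\em A complex $\Fsh$ of equivariant coherent sheaves in degrees $[q_0,q_1]$ is quasi-isomorphic to a monomial complex in degrees $[q_0-s,q_1]$.}

\bpf Let $S=k[x_\rho]$, graded by $\ZZ^s$. Let $\delta_\sigma\in\ZZ^s$ be the sum of the prime divisors whose rays are not in $\sigma$. A graded $S$-module $G$ defines an equivariant quasi-coherent sheaf $\widetilde G$ by
$$\widetilde G(\sigma,m):=\varinjlim_jG_{\operatorname{div}(\chi^m)+j\delta_\sigma}.$$
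This functor is exact, commutes with direct limits, and takes $S(a)$ to $\Osh(a)$. It therefore takes finite complexes of finitely generated graded free modules to monomial complexes.

Define a complex of graded modules by $G_a:=\Gamma(Y,\Fsh\otimes\Osh(a))_0$, term by term. The union of the sheaves $\Osh(j\delta_\sigma)$ is the direct image of $\Osh_{U_\sigma}$ under the affine map $U_\sigma\to Y$. It follows that $\widetilde G=\Fsh$. Since $\Fsh$ is bounded with coherent terms, a finitely generated subcomplex of $G$ has the same sheafification. By Hilbert's syzygy theorem that subcomplex has a graded free resolution in degrees $[q_0-s,q_1]$. \epf

\bpoint{Models} Let $\Csh$ be a nonzero monomial complex. Let $V$ be the chain complex of vector spaces with basis the symbols $e$, and with $\partial e'=\sum_ec_{e'e}\,e$. Call a set $I$ of symbols {\em closed} if
$$e'\in I,\quad |e|<|e'|,\quad a_e\leq a_{e'}\qquad\Longrightarrow\qquad e\in I.$$
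A closed set spans a subcomplex $V_I\subseteq V$.

Suppose that $A$ is a polyhedron covered by subpolyhedra $A_e$, one for each symbol, all containing a point $p$. Give $A_e$ the label $a_e$, and put $A_I:=\{p\}\cup\bigcup_{e\in I}A_e$. We call $A$ a {\em model} of $\Csh$ if there is a chain map $\psi\colon V\to C_\bullet(A,p\,;k)$ such that
\begin{itemize}
\item[(M1)] each $\psi(e)$ is supported on $A_e$, and
\item[(M2)] $\psi\colon V_I\to C_\bullet(A_I,p\,;k)$ is a quasi-isomorphism for every closed set $I$.
\end{itemize}

\bpoint{Lemma}\label{lem:model} {\em If $\Csh$ has a model $A\subset\RR^{n-1}$, then $\Csh[-1]\cong R\phi_*L$ for a toric fibration of relative dimension $n$.}

\bpf Let $I$ be the set of symbols whose labels are polar at $(\sigma,m)$. This set is closed, and $\Csh(\sigma,m)$ is the dual of $V/V_I$. Consider the maps
$$V/V_I\stackrel{\psi}{\longrightarrow}C_\bullet(A,A_I)\longrightarrow C_\bullet\bigl(A\cup\Cone(A_I),\Cone(A_I)\bigr)\longleftarrow\widetilde C_\bullet\bigl(\widehat A(\sigma,m)\bigr).$$
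The first is a quasi-isomorphism by (M2), applied to $I$ and to the set of all symbols. The second is one by excision. For the third, $\Cone(A_I)$ is contractible, and $A\cup\Cone(A_I)$ equals $\widehat A(\sigma,m)$ unless $I=\varnothing$, when it is obtained from $\widehat A(\sigma,m)$ by attaching a segment at $p$.

All three maps are natural in $(\sigma,m)$. Dualizing, the diagram of $\Csh$ is equivalent to $\widetilde C^\bullet(\widehat A(\sigma,m))$. Now apply Theorem \ref{thm:construction} and Lemma \ref{lem:diagrams}. \epf

\bpoint{Theorem}\label{thm:sheaves} {\em Every equivariant coherent sheaf $\Fsh$ on $Y$ defined over $k_0$ is isomorphic to $R^3\phi_*L$ for a toric fibration $\phi\colon X\to Y$ of relative dimension five and a line bundle $L$.}

\bpf By Lemma \ref{lem:resolution}, $\Fsh$ is the cokernel of the differential of a monomial complex
$$\Csh=\Bigl[\ \bigoplus_u\Osh(a_u)\xrightarrow{\ (c_{wu})\ }\bigoplus_w\Osh(a_w)\ \Bigr],$$
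which we place in degrees $1$ and $2$. Clearing denominators if $k=\QQ$, and choosing lifts if $k=\FF_p$, we may regard the $c_{wu}$ as integers, zero unless $a_u\leq a_w$. By Lemma \ref{lem:model} it suffices to find a model of $\Csh$ in $\RR^4$.

In $\RR^3\times\{0\}$ take a polyhedral ball $B$ with an interior point $p$, and attach disjoint solid handles $H_u$, one for each $u$. Set
$$A_u:=B\cup H_u,\qquad\qquad H(w):=B\cup\bigcup_{a_u\leq a_w}H_u.$$
Let $\psi(u)$ be a loop in $A_u$ running once over the handle. For each $w$ choose a polygonal loop $\gamma_w$ through $p$, in the interior of $H(w)$, which is homologous there to $\sum_uc_{wu}\psi(u)$. As before we may assume that the $\gamma_w$ are embedded and meet only at $p$. Let $\Delta_w$ be the straight cone over $\gamma_w$ with apex $(0,0,0,1)$, and set
$$A_w:=H(w)\cup\Delta_w.$$
Adding to the disc $\Delta_w$ a suitable $2$-chain in $H(w)$, we obtain a chain $\psi(w)$ in $A_w$ with boundary $\sum_uc_{wu}\psi(u)$. Thus $\psi$ is a chain map satisfying (M1).

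Let $I$ be closed and nonempty, and put $H_I:=B\cup\bigcup_{u\in I}H_u$. The loops $\psi(u)$, $u\in I$, form a basis of $H_\bullet(H_I,p)$. Since $I$ is closed, $H_I$ contains $H(w)$ for each $w\in I$. So $A_I$ is obtained from $H_I$ by coning off the wedge of the $\gamma_w$, $w\in I$. Hence the chains $\psi(w)$, $w\in I$, form a basis of $H_\bullet(A_I,H_I)$. The five lemma gives (M2). \epf

\point For longer complexes we need two facts from topology. The first is the rational Hurewicz theorem \cite{KK}: if a space $Z$ is $(r-1)$-connected, with $r\geq2$, then $\pi_j(Z)\otimes\QQ\to H_j(Z,\QQ)$ is an isomorphism for $1\leq j\leq 2r-2$.

The second is the simplicial mapping cone \cite[\S2.C]{H}. Given a map $f\colon S^{q-1}\to Z$ to a compact polyhedron, there is a compact polyhedron containing $Z$, obtained by adding simplices of dimension at most $q$, which is homotopy equivalent relative to $Z$ to the space obtained by attaching a $q$-cell along $f$.

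\bpoint{Theorem}\label{thm:complexes} {\em Suppose that $k$ has characteristic zero. Let $\Fsh$ be a complex of equivariant coherent sheaves on $Y$, defined over $\QQ$ and lying in $w+1$ consecutive degrees. Then there are a toric fibration $\phi\colon X\to Y$ of relative dimension $4(w+s)+6$, a line bundle $L$, and an integer $j$, such that
$$R\phi_*L\cong\Fsh[-j].$$}

\bpf Put $r:=w+s+2$. By Lemma \ref{lem:resolution}, a shift of $\Fsh$ is quasi-isomorphic to a monomial complex $\Csh$ in degrees $[r,2r-2]$. We construct a model of $\Csh$ of dimension at most $2r-2$. Such a polyhedron embeds in $\RR^{4r-3}$, so that Lemma \ref{lem:model} gives the theorem with $n=4r-2$.

Start with the point $p$, and treat the symbols one at a time, in order of increasing degree. If $|e|=r$, let $A_e$ be a new $r$-sphere attached at $p$, and let $\psi(e)$ be its fundamental cycle.

Now let $|e|=q>r$, and put
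$$J:=\{e'\mid |e'|<q,\ a_{e'}\leq a_e\}.$$
This set is closed and $\partial e\in V_J$, so $\psi(\partial e)$ is a rational $(q-1)$-cycle in $A_J$. Up to homotopy, $A_J$ has been built from $p$ by attaching cells of dimension at least $r$, and so it is $(r-1)$-connected. By the rational Hurewicz theorem there are a map $f\colon S^{q-1}\to A_J$ and a nonzero integer $b$ such that
$$f_*[S^{q-1}]=b\,[\psi(\partial e)]\quad\text{in }H_{q-1}(A_J,\QQ).$$
Let $A_e\supseteq A_J$ be the simplicial mapping cone of $f$, attached so as to meet the polyhedron constructed so far exactly in $A_J$. The homology of the pair $(A_e,A_J)$ is one-dimensional and lies in degree $q$, and it has a generator with boundary $f_*[S^{q-1}]$. Divide a representative of this generator by $b$, and correct it by a chain in $A_J$. This gives a chain $\psi(e)$ in $A_e$ which generates $H_q(A_e,A_J;\QQ)$ and satisfies $\partial\psi(e)=\psi(\partial e)$.

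This defines a chain map $\psi$ satisfying (M1). We check (M2) by induction on the size of $I$, the empty case being clear. Let $e\in I$ have maximal degree, and put $I':=I\setminus\{e\}$. Then $I'$ is closed and contains the set $J$ belonging to $e$, which is empty if $|e|=r$. Hence $A_e\cap A_{I'}=A_J$. By excision, $V_I/V_{I'}\to C_\bullet(A_I,A_{I'})$ is a quasi-isomorphism, and the five lemma completes the induction. \epf

\bpoint{Corollary}\label{cor:birational} {\em For $\Fsh$ as in Theorem \ref{thm:sheaves} there are a smooth toric variety $X'$, a projective birational toric map $\pi\colon X'\to Y\times\Aff^5$, and a line bundle $L'$, with $R^3\pi_*L'\cong\iota_*\Fsh$. In particular, every finitely generated $\ZZ^d$-graded module over $k_0[x_1,\ldots,x_d]$ is $H^3(X',L')$ for a line bundle on a smooth toric blowup $X'$ of $\Aff^{d+5}_{k_0}$.}

\bpf Apply Theorem \ref{thm:construction}({\em b}) to the polyhedron in the proof of Theorem \ref{thm:sheaves}. For the last statement take $Y=\Aff^d$. \epf

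\bpoint{Corollary}\label{cor:characters} {\em Let $C\subset\ZZ^q$ be a finite set, and for each $\nu\in C$ let $\Fsh_\nu$ be a nonzero equivariant coherent sheaf on $Y$ defined over $k_0$. Then there are a toric fibration $\phi\colon X\to Y$ of relative dimension $q+5$ and a line bundle $L$, such that the nonzero eigensheaves of $R^3\phi_*L$ are exactly $(R^3\phi_*L)_{(\nu,0)}\cong\Fsh_\nu$, for $\nu\in C$.}

\bpf Let $k_\nu$ be the structure sheaf of a torus-fixed point of $\PP^q$, linearized so as to have weight $\nu$. Apply Theorem \ref{thm:sheaves} to the sheaf $\bigoplus_\nu\Fsh_\nu\boxtimes k_\nu$ on $Y\times\PP^q$. Its proof realizes this sheaf as the top cohomology of a two-term monomial complex $\Csh$, and we choose $\Csh$ with some care.

Present each $\Fsh_\nu$ by a monomial complex $\Csh_\nu$ on $Y$ in degrees $1$ and $2$. Let $\Osh_\nu$ be the trivial line bundle on $\PP^q$ with a generator of weight $\nu$, so that $\Osh_\nu$ surjects onto $k_\nu$. In place of a presentation of $\bigoplus_\nu\Fsh_\nu\boxtimes k_\nu$ we may use $\Csh:=\bigoplus_\nu\Csh_\nu\boxtimes\Osh_\nu$, which presents $\bigoplus_\nu\Fsh_\nu\boxtimes\Osh_\nu$, a sheaf with the same direct image on $Y$. The proof of Theorem \ref{thm:sheaves} gives $\phi'\colon X\to Y\times\PP^q$ of relative dimension five with $R\phi'_*L\cong\Csh[-1]$, on which the kernel torus acts trivially. Let $\phi$ be the composite of $\phi'$ with the projection to $Y$. Since $R\Gamma(\PP^q,\Osh)=k$, we obtain $R\phi_*L\cong\bigoplus_\nu\Csh_\nu[-1]$, with the summand $\Csh_\nu[-1]$ in weight $(\nu,0)$. Taking cohomology in degree three gives the result. \epf

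\section{Limits of the construction}\label{sec:limits}

\point The coefficients in \S\ref{sec:realize} were stored in loops. For $i=1$ Demazure's formula sees only connected components, and these carry much less information.

\bpoint{Proposition}\label{prop:small} {\em Let $\phi\colon X\to Y$ be a toric fibration of relative dimension $n$, and let $L$ be a line bundle on $X$. Suppose that $\Esh=(R^i\phi_*L)_\mu$ is reflexive of rank $r\geq2$. Then $1\leq i\leq n-1$. Moreover,
\begin{enumerate}
\item if $i=1$, at most $\binom{r+1}{2}$ distinct hyperplanes of $E$ occur among the subspaces $E^\rho(t)$;
\item if $i=n-1$, at most $\binom{r+1}{2}$ distinct lines of $E$ occur among the subspaces $E^\rho(t)$.
\end{enumerate}}

\bpf Toric singularities are rational, so we may replace $X$ by a toric resolution. The filtrations depend only on the restriction of $\Esh$ to the union of $T$ and the $U_\rho$, so we may replace $Y$ by this union. Then $Y$ is smooth, and equivariant coherent sheaves on $Y$ locally have projective dimension at most one.

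Let $L'$ be any line bundle on $X$ and $\mu'$ any character, and put $\mathcal G^j:=(R^j\phi_*L')_{\mu'}$. The negative set $Z:=\Neg(0,m,\mu')$ for $L'$ does not depend on $m$. By Lemma \ref{lem:demazure}, the rank of $\mathcal G^0$ is $\dim\widetilde H^{-1}(Z)\leq1$. If $\mathcal G^1$ has rank $r$, then $Z$ has $r+1$ components, and $\mathcal G^1(0,m)$ is the space of functions on the set of components, modulo constants. The image of
$$\mathcal G^1(\rho,m)\longrightarrow\mathcal G^1(0,m)$$
consists of the functions which are constant on the blocks of a partition. Namely, two components of $Z$ are in the same block when they lie in the same component of $\Neg(\rho,m,\mu')$. This image is a hyperplane only if there are $r$ blocks, and there are $\binom{r+1}{2}$ such partitions. Taking $L'=L$ and $\mu'=\mu$ shows that $i\geq1$, and proves ({\em a}).

Now take $L'=L^{-1}\otimes\omega_{X/Y}$ and $\mu'=-\mu$. Grothendieck duality and the bound on projective dimension give an exact sequence
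$$0\longrightarrow\mathcal{E}xt^1\bigl((R^{i+1}\phi_*L)_\mu,\Osh_Y\bigr)\longrightarrow\mathcal G^{n-i}\longrightarrow\Esh^\vee\longrightarrow0,$$
whose first term is torsion. So $\mathcal G^{n-i}$ has rank $r\geq2$, which forces $n-i\geq1$. If $i=n-1$, the subspaces in the filtrations of $\Esh^\vee$ are the images considered above. They are also the annihilators of the $E^\rho(t)$, which proves ({\em b}). \epf

\bpoint{Theorem}\label{thm:sharp} {\em For integers $i$ and $n$ the following are equivalent.
\begin{enumerate}
\item $2\leq i\leq n-2$.
\item On every toric variety, every equivariant reflexive sheaf defined over $k_0$ is isomorphic to $R^i\phi_*L$ for a toric fibration $\phi$ of relative dimension $n$ and a line bundle $L$.
\item The same holds for toric vector bundles on smooth projective toric surfaces.
\end{enumerate}}

\bpf Replacing $(X,L)$ by $(X\times\PP^1,L\boxtimes\Osh)$ changes $(i,n)$ to $(i,n+1)$. Using $L\boxtimes\Osh(-2)$ instead changes it to $(i+1,n+1)$. So Theorem \ref{thm:reflexive} shows that ({\em a}) implies ({\em b}). Clearly ({\em b}) implies ({\em c}).

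Assume ({\em c}), and recall that reflexive sheaves on a smooth surface are locally free. If $k_0\neq\FF_2$, take the rank two bundle on $\PP^1\times\PP^1$ whose filtrations contain four distinct lines of $k_0^2$, as in Example \ref{ex:cross}. If $k_0=\FF_2$, take a smooth projective toric surface with seven rays, and a rank three bundle given by seven flags which together contain all seven lines and all seven planes of $\FF_2^3$. (The translates of one flag under multiplication by $\FF_8^*$ will do.)

In an equivariant decomposition of the bundle, each of the chosen lines would lie in one of the two summands of $E$, which is impossible. So if the bundle is $R^i\phi_*L$, it is a single eigensheaf. Since $4>\binom32$ and $7>\binom42$, Proposition \ref{prop:small} gives $2\leq i\leq n-2$. \epf

Theorems \ref{thm:reflexive} and \ref{thm:sheaves} control one higher direct image, and hold over every field. We finish by showing that in positive characteristic one cannot also make the other direct images vanish.

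\bpoint{Proposition}\label{prop:charp} {\em If $k$ has characteristic $p>0$, there is an equivariant reflexive sheaf $\Esh$ on an affine space, defined over $\FF_p$, no shift of which is isomorphic to $R\phi_*L$ for a toric fibration $\phi$ and a line bundle $L$.}

\bpf Let $E=k^3$. Let $Y$ be an affine space with one ray $\rho$ for each subspace $W_\rho\subset E$ of dimension one or two defined over $\FF_p$. Let $E^\rho(t)$ be $0$, $W_\rho$, or $E$, according as $t<0$, $t=0$, or $t>0$.

Suppose that $R\phi_*L\cong\Esh[-j]$. By Lemma \ref{lem:demazure}, each $\Neg(\sigma,0,\mu)$ has reduced cohomology with coefficients in $k$ only in degree $j-1$. These spaces have the homotopy types of finite complexes. By the universal coefficient theorem,
$$\Lambda_\sigma:=\bigoplus_\mu\widetilde H^{j-1}\bigl(\Neg(\sigma,0,\mu),\ZZ_{(p)}\bigr)$$
is a free $\ZZ_{(p)}$-module, and $\Lambda_\sigma\otimes k=\Esh(\sigma,0)$ naturally in $\sigma$. The maps $\Lambda_\sigma\to\Lambda_0\cong\ZZ_{(p)}^3$ are injective modulo $p$, and so are split injections. Thus the $\Lambda_\rho$ lift the points and lines of $\PP^2(\FF_p)$ to distinct points and lines of $\PP^2(\QQ)$.

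If $W_\rho\subset W_{\rho'}$, then $\Lambda_{\rho+\rho'}$ has rank one and is contained in both $\Lambda_\rho$ and $\Lambda_{\rho'}$. So the lifting preserves incidence. We obtain a finite set of points in the real projective plane, not all collinear, such that the line through any two of them contains at least $p+1\geq3$ of them. This contradicts the Sylvester--Gallai theorem. \epf

\begin{thebibliography}{HOST}

\bibitem[BS]{BS} D. Bayer and B. Sturmfels, {\em Cellular resolutions of monomial modules}, J. Reine Angew. Math. 502 (1998), 123--140.

\bibitem[CZ]{CZ} G. Carlsson and A. Zomorodian, {\em The theory of multidimensional persistence}, Discrete Comput. Geom. 42 (2009), 71--93.

\bibitem[C]{C} D. Cox, {\em The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. 4 (1995), 17--50.

\bibitem[CLS]{CLS} D. Cox, J. Little, and H. Schenck, {\em Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

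\bibitem[D]{D} M. Demazure, {\em Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona}, Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970), 507--588.

\bibitem[ES]{ES} D. Eisenbud and F.-O. Schreyer, {\em Relative Beilinson monad and direct image for families of coherent sheaves}, Trans. Amer. Math. Soc. 360 (2008), 5367--5396.

\bibitem[HOST]{HOST} H. Harrington, N. Otter, H. Schenck, and U. Tillmann, {\em Stratifying multiparameter persistent homology}, SIAM J. Appl. Algebra Geom. 3 (2019), 439--471.

\bibitem[H]{H} A. Hatcher, {\em Algebraic topology}, Cambridge University Press, 2002.

\bibitem[KK]{KK} S. Klaus and M. Kreck, {\em A quick proof of the rational Hurewicz theorem and a computation of the rational homotopy groups of spheres}, Math. Proc. Cambridge Philos. Soc. 136 (2004), 617--623.

\bibitem[Kl]{Kl} A. Klyachko, {\em Equivariant bundles on toral varieties}, Math. USSR-Izv. 35 (1990), 337--375.

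\bibitem[Ko]{Ko} J. Koll\'ar, {\em Higher direct images of dualizing sheaves I, II}, Ann. of Math. 123 (1986), 11--42, and 124 (1986), 171--202.

\bibitem[Mu]{Mu} M. Musta\c t\u a, {\em Vanishing theorems on toric varieties}, Tohoku Math. J. 54 (2002), 451--470.

\bibitem[Pa]{Pa} S. Payne, {\em Moduli of toric vector bundles}, Compos. Math. 144 (2008), 1199--1213.

\bibitem[Pe]{Pe} M. Perling, {\em Graded rings and equivariant sheaves on toric varieties}, Math. Nachr. 263/264 (2004), 181--197.

\bibitem[Q]{Q} D. Quillen, {\em Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978), 101--128.

\bibitem[RZ]{RZ} M. Roth, with appendices by S. Zotine, {\em Reduced \v Cech complexes and computing higher direct images under toric maps}, arXiv:2504.12903.

\bibitem[V]{V} R. Vakil, {\em Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006), 569--590.

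\end{thebibliography}

\end{document}
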